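\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\calclayout

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{question}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EF}{\mathbf{EF}}
\newcommand{\EN}{\mathbf{EN}}
\newcommand{\NF}{\mathbf{NF}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Realizing finite group schemes]{A short proof that finite group schemes are fundamental group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

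\begin{document}

\begin{abstract}
We give a short proof of Bassan's theorem that every finite group scheme is the $S$-, extended Nori and Nori fundamental group scheme of a smooth projective variety. A dimension count on Frobenius thickenings shows that, in positive characteristic, numerically flat bundles are trivial on every complete intersection of dimension at least $2$ in projective space, whatever its singularities. The ordinary Godeaux--Serre construction then suffices, and it gives examples in every dimension $n\geq 2$.
\end{abstract}

\maketitle

\section*{Introduction}

Serre showed that every finite group $G$ is the fundamental group of a smooth complex projective variety of any given dimension $n\geq 2$ \cite[Proposition 15]{Ser58}. His variety is a quotient $Y/G$, where $Y$ is a smooth complete intersection in projective space with a free action of $G$. The proof rests on the simple connectedness of $Y$.

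In positive characteristic it is natural to replace finite groups by finite group schemes, and the fundamental group by one of its Tannakian versions \cite{Nor76,Nor82,Ota17,Lan11}. This leads to a question of V.~B.~Mehta, recorded in \cite{Bas26}.

\begin{question}
Does every finite group scheme over a field occur as a fundamental group scheme of a smooth projective variety over that field?
\end{question}

After work of Li and Wang on the \'etale case, Bassan gave a positive answer over infinite perfect fields, in every dimension $n\geq\dim\operatorname{Lie}(G)+2$ \cite[Theorem A]{Bas26}. Our aim is a simpler proof. It uses neither perfectness nor the bound involving the Lie algebra, and so it gives the following statement.

\begin{thmA}[Theorem \ref{main}]
Let $G$ be a finite group scheme over an infinite field $k$, and let $n\geq 2$. There are a smooth, geometrically connected projective $k$-variety $X$ of dimension $n$ and a point $x\in X(k)$ with
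\[
\pi_1^S(X,x)\cong\pi_1^{EN}(X,x)\cong\pi_1^N(X,x)\cong G.
\]
\end{thmA}

The Godeaux--Serre construction still produces a complete intersection $Y$ with smooth quotient $Y/G$ \cite[\S4.2]{Ray79}, but $Y$ may be singular if $G$ is not \'etale. Bassan develops Bertini theorems for principal parts in order to make $Y$ regular in codimension $2$. He then shows that $Y$ has trivial fundamental group schemes by combining Grothendieck's Lefschetz theorem, local cohomology, Cartier descent, a theorem of Langer on simply connected varieties \cite{Lan12} and a theorem of Bhatt and de Jong \cite{BdJ14}. He concludes with the exact sequence of \cite{ABETZ19}. We replace all of these by one statement, in which the singularities play no role.

\begin{thmB}[Theorem \ref{trivial}]
Over a field of characteristic $p>0$, every numerically flat vector bundle on a complete intersection $Y\subseteq\PP^N$ of dimension at least $2$ is trivial. The scheme $Y$ may be reducible or non-reduced.
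\end{thmB}

The idea is easy to describe. Let $Y=V(f_1,\dots,f_c)$ be a surface, let $q$ be a power of $p$, and pull $E$ back by Frobenius to $V(f_1^q,\dots,f_c^q)$. After a twist, the first cohomology group of this pullback contains at least $q^N/N!$ copies of $H^1(Y,E(j))$. But the pullback is built from only $q^{N-2}$ layers, each with bounded $h^1$. Hence $H^1(Y,E(j))=0$. This vanishing lets us lift sections through the layers, and the lifts give enough sections to trivialize $E$.

The proof of Theorem B uses only Serre duality, Riemann--Roch, Kleiman's theorem on nef divisors and Castelnuovo--Mumford regularity. In characteristic zero $Y$ is smooth, and, as in \cite{Bas26}, we appeal to classical results.

The two descriptions of the Frobenius pullback come from commutative algebra. They underlie the work of Dutta \cite{Dut83} and Avramov--Miller \cite{AM01} on complete intersection rings; see \cite[\S5.3]{Mil03}. Dao, Li and Miller \cite{DLM10} used that theory to exclude $p$-torsion in local Picard groups, and the growth of cohomology under Frobenius is also central in \cite{BdJ14}. For line bundles, Theorem B is known by \cite[Corollary 7.2.3]{CS24} and \cite{CZ}. Our contribution is the application of the count to numerically flat bundles of any rank. We attach less weight to the wider range of $n$ in Theorem A, since over an algebraically closed field one can also lower the dimension with the Lefschetz theorems of \cite[\S10]{Lan11}.

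\subsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{s1} fixes definitions and collects standard facts.
\item Section \ref{s2} bounds the cohomology of numerically flat bundles on a surface.
\item Section \ref{s3} contains the Frobenius count and the proof of Theorem B.
\item Section \ref{s4} recalls the Godeaux--Serre construction and deduces Theorem A. A final remark treats finite fields.
\end{itemize}

\section*{Notation and conventions}
We write $h^i=\dim_kH^i$. For a vector bundle $E$ on a subscheme of $\PP^N$, we write $E(j)$ for its twist by $\OO(j)$ and $E|_y$ for its fibre at a point $y$. A bundle is trivial if it is a direct sum of copies of $\OO$. Torsors are taken in the fppf topology.

\section{Preliminaries}\label{s1}

\subsection{Numerically flat bundles}

\begin{definition}
A vector bundle $E$ on a projective $k$-scheme $Y$ is numerically flat if $E$ and $E^\vee$ are nef. Equivalently, its pullback along every morphism from a smooth connected projective curve to $Y_{\bar k}$ is semistable of degree $0$.
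\end{definition}

Numerical flatness is preserved by duals, extensions and pullbacks, including pullback by the absolute Frobenius. It can be checked after a field extension or a finite surjective pullback; see \cite[\S1.2]{Lan11}.

Let $X$ be smooth, connected and projective, with a point $x\in X(k)$. A bundle $E$ on $X$ is \emph{finite} if $f(E)\cong g(E)$ for two distinct polynomials $f,g\in\mathbb N[t]$, evaluated using $\oplus$ and $\otimes$. Let $\NF(X)$ be the category of numerically flat bundles. Let $\EF(X)$ consist of the subquotients of finite bundles in $\NF(X)$, and let $\EN(X)$ consist of the iterated extensions of objects of $\EF(X)$. The Tannaka duals of
\[
\EF(X)\subseteq\EN(X)\subseteq\NF(X),
\]
for the fibre functor at $x$, are $\pi_1^N(X,x)$, $\pi_1^{EN}(X,x)$ and $\pi_1^S(X,x)$ respectively.

\begin{lemma}\label{onepoint}
Let $E$ be a numerically flat bundle on a connected projective scheme $Y$ over an algebraically closed field. If $H^0(Y,E)$ spans $E|_y$ for one closed point $y$, then $E$ is trivial.
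\end{lemma}
\begin{proof}
Choose sections giving a basis of $E|_y$, and let $\delta\in H^0(Y,\det E)$ be their determinant. Since $\det E$ has degree $0$ on each integral curve in $Y$, the section $\delta$ vanishes either everywhere or nowhere on such a curve. Every closed point is joined to $y$ by a chain of curves, so $\delta$ has no zeros.
\end{proof}

\subsection{Complete intersections}

\begin{definition}
A complete intersection is a subscheme $Y=V(f_1,\dots,f_c)$ of $\PP^N$ of dimension $n=N-c$, where the $f_i$ are forms of positive degree.
\end{definition}

Suppose that $n\geq1$. We use the following facts \cite[III, Exercise 5.5 and \S7]{Har77}. The $f_i$ form a regular sequence, $Y$ is Cohen--Macaulay, and $\omega_Y\cong\OO_Y(\kappa)$ for some integer $\kappa$. We have $H^0(Y,\OO_Y)=k$, so $Y$ is geometrically connected, and $H^i(Y,\OO_Y(j))=0$ for $0<i<n$ and all $j$. For a vector bundle $E$, duality and Serre vanishing give $H^i(Y,E(j))=0$ for $i<n$ and $j\ll0$. Finally, if $k$ is infinite, a general hyperplane section $Y'$ is a complete intersection of dimension $n-1$, and there are exact sequences
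\begin{equation}\label{hyperplane}
0\to E(j-1)\to E(j)\to E|_{Y'}(j)\to0.
\end{equation}

\begin{lemma}\label{RR}
Let $Y$ be a complete intersection of dimension $1$ or $2$ over an algebraically closed field, and let $E$ be numerically flat of rank $r$. Then $\chi(E(j))\geq r\chi(\OO_Y(j))$ for all $j$, with equality if $Y$ is a curve.
\end{lemma}
\begin{proof}
Riemann--Roch for local complete intersections \cite[Corollary 18.3.1]{Ful98} states that $\chi(E(j))=\int\operatorname{ch}(E(j))\operatorname{td}(T_Y)\cap[Y]$, where $T_Y$ is the virtual tangent bundle. The class $c_1(E)$ has degree $0$ on every curve. Hence $\chi(E(j))-r\chi(\OO_Y(j))$ is $0$ if $Y$ is a curve, and it is
\[
-\int_Yc_2(E)=\int_Y\bigl(c_1(E)^2-c_2(E)\bigr)=\int_{\PP(E)}c_1(\OO_{\PP(E)}(1))^{r+1}
\]
if $Y$ is a surface. The top self-intersection of a nef line bundle is nonnegative by Kleiman's theorem \cite[Chapter III, \S2]{Kle66}.
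\end{proof}

\section{Uniform bounds for cohomology}\label{s2}

In this section $k$ is algebraically closed. The point of the estimates below is that their constants do not depend on the bundle. Such estimates also follow from boundedness theorems for semistable sheaves \cite{Lan11,FL22}, but on a surface a direct argument is enough.

\begin{lemma}\label{curve}
Let $C$ be a complete intersection curve. There is an integer $a\geq0$ such that every numerically flat bundle $E$ on $C$ satisfies
\[
H^0(C,E(j))=0\ \text{ for }j<-a,\qquad H^1(C,E(j))=0\ \text{ for }j>a.
\]
\end{lemma}
\begin{proof}
If $D\subseteq C$ is an integral curve, then $H^0(D,E|_D(j))=0$ for $j<0$, because $E$ is semistable of degree $0$ on the normalization of $D$.

Since $C$ has no embedded points, $\OO_C$ embeds in the direct image of the Artinian ring $\prod_\eta\OO_{C,\eta}$, where $\eta$ runs over the generic points. Intersect $\OO_C$ with a composition series of this ring. We get a finite filtration of $\OO_C$ whose quotients are fractional ideals on integral curves $D\subseteq C$. For $a$ large, each of them embeds in the corresponding $\OO_D(a)$. Tensoring the filtration with $E(j)$ gives the first assertion. The second follows by Serre duality from the first, applied to $E^\vee$, after increasing $a$.
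\end{proof}

\begin{proposition}\label{bounds}
Let $Y$ be a complete intersection surface. There is an integer $b$ such that every numerically flat bundle $E$ of rank $r$ on $Y$ satisfies
\[
h^1(Y,E(j))\leq br\ \text{ for all }j,\qquad H^2(Y,E(j))=0\ \text{ for }j\geq b.
\]
\end{proposition}
\begin{proof}
Fix a general hyperplane section $C$, and take $a$ as in Lemma \ref{curve}. By that lemma and Lemma \ref{RR}, we have $h^0(E|_C(i))=r\,h^0(\OO_C(i))$ for $|i|>a$. For $|i|\leq a$ we have
\[
h^0(E|_C(i))\leq h^0(E|_C(a+1))=r\,h^0(\OO_C(a+1)).
\]
Put $B=(2a+1)\,h^0(\OO_C(a+1))$. The sequences \eqref{hyperplane} give
\[
h^0(E(j))\leq\sum_{i\leq j}h^0(E|_C(i))\leq r\sum_{i\leq j}h^0(\OO_C(i))+rB=r\,h^0(\OO_Y(j))+rB,
\]
where the last equality holds because all $H^1(Y,\OO_Y(i))$ vanish. The first inequality also shows that $h^0(E(j))=0$ for $j<-a$.

Now apply this to $E^\vee(\kappa-j)$. By Serre duality,
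\[
h^2(E(j))\leq r\,h^2(\OO_Y(j))+rB,
\]
and $h^2(E(j))=0$ for $j>a+\kappa$. Adding the two estimates and using Lemma \ref{RR}, we obtain
\[
h^1(E(j))=h^0(E(j))+h^2(E(j))-\chi(E(j))\leq 2rB.
\]
Take $b=\max(2B,\,a+\kappa+1)$.
\end{proof}

\section{Numerically flat bundles on complete intersections}\label{s3}

Let $k$ be algebraically closed of characteristic $p>0$, and let $Y=V(f_1,\dots,f_c)$ be a complete intersection in $\PP^N=\operatorname{Proj}S$, where $S=k[x_0,\dots,x_N]$. For $q=p^e$, let $\Phi$ be the $e$-th power of the absolute Frobenius of $\PP^N$, and put
\[
Y_q=\Phi^{-1}(Y)=V(f_1^q,\dots,f_c^q).
\]
If $E$ is a vector bundle on $Y$, then $\Phi^*E$ is a vector bundle on $Y_q$. Its restriction to $Y$ is the $e$-th Frobenius pullback of $E$, which we denote by $E^{(q)}$.

Let $A_q$ be the set of those $\alpha\in\{0,\dots,q-1\}^{N+1}$ for which
\[
j_\alpha=\frac{q-1-|\alpha|}{q}
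\]
is an integer, where $|\alpha|=\sum\alpha_i$. Every such $j_\alpha$ is at most $0$. It equals $0$ for exactly $\binom{q-1+N}{N}\geq q^N/N!$ indices.

\begin{lemma}\label{frob}
Let $E$ be a vector bundle on $Y$.
\begin{enumerate}
\item For every $i$ there is a bijection, semilinear for the automorphism $\lambda\mapsto\lambda^q$ of $k$,
\[
\bigoplus_{\alpha\in A_q}H^i(Y,E(j_\alpha))\longrightarrow H^i\bigl(Y_q,(\Phi^*E)(q-1)\bigr).
\]
For $i=0$ it sends $(s_\alpha)$ to $\sum x^\alpha\,\Phi^*s_\alpha$.
\item The sheaf $\Phi^*E$ has a filtration with $q^c$ successive quotients, each a twist of $E^{(q)}$. The top quotient is the restriction $\Phi^*E\to E^{(q)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The monomials $x^\alpha$ with $0\leq\alpha_i<q$ form a basis of $S$ over its subring of $q$-th powers. Hence $\Phi_*\OO(q-1)=\bigoplus_{\alpha\in A_q}\OO(j_\alpha)$. Apply the projection formula for the finite morphism $\Phi$.

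(2) Since the $f_i$ form a homogeneous regular sequence, $S$ is flat over the polynomial ring $T=k[f_1,\dots,f_c]$. The local ring $T/(f_1^q,\dots,f_c^q)$ has length $q^c$. Tensoring a graded composition series of it with $S$ gives a filtration of $\OO_{Y_q}$ with $q^c$ quotients. Each is a twist of $\OO_Y$, and the top one is $\OO_{Y_q}\to\OO_Y$. Now tensor with $\Phi^*E$.
\end{proof}

\begin{theorem}\label{trivial}
Let $k$ be any field of characteristic $p>0$, and let $Y\subseteq\PP^N$ be a complete intersection of dimension at least $2$. Every numerically flat bundle $E$ on $Y$ is trivial.
\end{theorem}
\begin{proof}
Since $H^0(Y,\OO_Y)=k$, the bundle $E$ is trivial if and only if the evaluation map $H^0(Y,E)\otimes\OO_Y\to E$ is an isomorphism. So we may assume that $k$ is algebraically closed. In Steps 1 and 2 we suppose that $Y$ is a surface, so that $N=c+2$. Take $b$ as in Proposition \ref{bounds}, and let $r$ be the rank of $E$.

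\smallskip
\emph{Step 1: $H^1(Y,E(j))=0$ for every numerically flat $E$ and every $j$.}
Apply both parts of Lemma \ref{frob} to $E(j)$. The quotients in part (2) are twists of $E^{(q)}$, which is numerically flat of rank $r$. Therefore
\[
\frac{q^{N}}{N!}\,h^1(Y,E(j))\ \leq\ h^1\bigl(Y_q,(\Phi^*E)(qj+q-1)\bigr)\ \leq\ q^{N-2}\,br .
\]
Letting $q$ tend to infinity proves the claim.

\smallskip
\emph{Step 2: $E$ is trivial.}
Fix $q\geq b+3$. By Step 1, no twist of $E^{(q)}$ has first cohomology. By Lemma \ref{frob}(2), the restriction map
\[
H^0\bigl(Y_q,(\Phi^*E)(q-1)\bigr)\longrightarrow H^0\bigl(Y,E^{(q)}(q-1)\bigr)
\]
is therefore surjective. Moreover, $H^1(E^{(q)}(q-2))$ and $H^2(E^{(q)}(q-3))$ vanish, so $E^{(q)}(q-1)$ is globally generated by the Castelnuovo--Mumford lemma \cite[Lecture 14]{Mum66}.

Take a closed point $y\in Y$, say with $x_0(y)\neq0$. By the above and Lemma \ref{frob}(1), the fibre of $(\Phi^*E)(q-1)$ at $y$ is spanned by the sections $x^\alpha\Phi^*s$ with $\alpha\in A_q$ and $s\in H^0(Y,E(j_\alpha))$. Since $j_\alpha\leq0$, the product $t=x_0^{-j_\alpha}s$ is a global section of $E$. Near $y$ we have
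\[
x^\alpha\,\Phi^*s=\frac{x^\alpha}{x_0^{|\alpha|}}\cdot x_0^{q-1}\,\Phi^*t .
\]
So the sections $\Phi^*t$ with $t\in H^0(Y,E)$ span $(\Phi^*E)|_y$. This fibre is the base change of $E|_y$ along $\lambda\mapsto\lambda^q$, so $H^0(Y,E)$ spans $E|_y$. By Lemma \ref{onepoint}, $E$ is trivial.

\smallskip
\emph{Step 3: higher dimensions.}
We use the induction from the usual proof of Horrocks' criterion \cite[I, \S2.3]{OSS80}. Let $\dim Y\geq3$ and let $Y'$ be a general hyperplane section. By induction $E|_{Y'}$ is trivial, so $H^1(Y',E|_{Y'}(j))=0$ for all $j$. By \eqref{hyperplane}, every map $H^1(Y,E(j-1))\to H^1(Y,E(j))$ is surjective. These groups vanish for $j\ll0$, hence for all $j$. So $H^0(Y,E)\to H^0(Y',E|_{Y'})$ is surjective, and Lemma \ref{onepoint} applies at any closed point of $Y'$.
\end{proof}

In characteristic zero we only need the smooth case, which is well known.

\begin{proposition}\label{zero}
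Over a field of characteristic $0$, every numerically flat bundle $E$ on a smooth complete intersection $Y$ of dimension at least $2$ is trivial.
\end{proposition}
\begin{proof}
The pair $(Y,E)$ is defined over a finitely generated field, so we may assume that $k=\mathbb C$. A numerically flat bundle on a compact K\"ahler manifold is an iterated extension of unitary flat bundles \cite[Theorem 1.18]{DPS94}. Here these are trivial, because $Y(\mathbb C)$ is simply connected by the Lefschetz hyperplane theorem. The extensions split because $H^1(Y,\OO_Y)=0$.
\end{proof}

\section{Godeaux--Serre varieties and the realization theorem}\label{s4}

The following construction is due to Serre, and to Raynaud for group schemes \cite[\S4.2]{Ray79}. We include a proof because we need a rational point.

\begin{proposition}\label{GS}
Let $G$ be a finite group scheme over an infinite field $k$, and let $n\geq2$. There is a $G$-torsor $\pi\colon Y\to X$ in which $Y$ is a complete intersection of dimension $n$ with $Y(k)\neq\varnothing$, and $X$ is smooth, projective and geometrically connected.
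\end{proposition}
\begin{proof}
Embed $G$ in $\mathrm{GL}_{m-1}$ for some $m\geq2$, and then in $\mathrm{GL}_m$ by $g\mapsto\operatorname{diag}(g,1)$. Let $G$ act by left multiplication on the projective space $\PP^N$ of $m\times(m+n)$ matrices. Since $G$ meets the scalars trivially, it acts freely on the open set $U$ of matrices of rank $m$. The complement of $U$ has codimension $n+1$. Put $c=N-n$.

We use the standard facts on quotients by finite group schemes \cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3}. The quotient $Q=\PP^N/G=\operatorname{Proj}k[x_0,\dots,x_N]^G$ is projective, and $\pi\colon\PP^N\to Q$ is finite and surjective. The set $U$ is the preimage of an open subscheme $Q^\circ$, and $U\to Q^\circ$ is a $G$-torsor. Since $U$ is smooth and faithfully flat over $Q^\circ$, the scheme $Q^\circ$ is smooth. Its complement has dimension $c-1$.

Embed $Q$ in some $\PP^M$, and let $V$ be the space of linear forms on $\PP^M$. By the classical Bertini theorem, there is a dense open subset $\Omega\subseteq V^c$ such that, for $\ell\in\Omega$, the section $X_\ell=Q\cap\{\ell_1=\dots=\ell_c=0\}$ lies in $Q^\circ$ and is nonempty and smooth of dimension $n$. The incidence scheme
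\[
\{(y,\ell)\in U\times V^c:\ \ell_1(\pi(y))=\dots=\ell_c(\pi(y))=0\}
\]
is a vector bundle over $U$, so its $k$-points are dense. The preimage of $\Omega$ in it is open and nonempty, and therefore contains a $k$-point $(y,\ell)$.

Put $X=X_\ell$ and $Y=\pi^{-1}(X)$. Then $Y\to X$ is a $G$-torsor and $y\in Y(k)$. The scheme $Y$ has dimension $n$ and is cut out in $\PP^N$ by $c$ sections of the ample line bundle $\pi^*\OO(1)$, so it is a complete intersection. It is geometrically connected, and hence so is $X$.
\end{proof}

\begin{theorem}\label{main}
Let $\pi\colon Y\to X$ be as in Proposition \ref{GS}, let $y\in Y(k)$, and put $x=\pi(y)$. Then
\[
\pi_1^S(X,x)\cong\pi_1^{EN}(X,x)\cong\pi_1^N(X,x)\cong G.
\]
\end{theorem}
\begin{proof}
Let $\mathbf T$ be the category of vector bundles on $X$ whose pullback to $Y$ is trivial. In positive characteristic, Theorem \ref{trivial} gives $\NF(X)\subseteq\mathbf T$. In characteristic zero $G$ is \'etale, so $Y$ is smooth, and Proposition \ref{zero} gives the same inclusion.

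The rest of the argument goes back to Nori \cite{Nor76}. By descent, vector bundles on $X$ correspond to $G$-equivariant vector bundles on $Y$. For a finite-dimensional representation $W$ of $G$, let $E_W$ be the bundle on $X$ corresponding to $W\otimes\OO_Y$. Since $H^0(Y,\OO_Y)=k$, the exact tensor functor
\[
\operatorname{Rep}_k(G)\longrightarrow\mathbf T,\qquad W\longmapsto E_W,
\]
is an equivalence, with quasi-inverse $E\mapsto H^0(Y,\pi^*E)$. It respects the fibre functors, because $E_W|_x=(\pi^*E_W)|_y=W$. So the Tannaka dual of $\mathbf T$ is $G$.

Each $E_W$ is numerically flat, since $\pi$ is finite and surjective. Moreover, $W$ embeds in a finite direct sum $R$ of copies of the regular representation. We have $R\otimes R\cong R^{\oplus\dim R}$, so $E_R$ is a finite bundle and $E_W$ lies in $\EF(X)$. We have shown that
\[
\mathbf T\subseteq\EF(X)\subseteq\EN(X)\subseteq\NF(X)\subseteq\mathbf T .
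\]
All four categories therefore coincide.
\end{proof}

\begin{remark}
Theorem A also holds over finite fields, as was expected in \cite{Bas26}. Only the choice of $X$ in Proposition \ref{GS} has to be changed. By \cite[Theorem 1.2]{Poo04}, given a smooth equidimensional locally closed subscheme $Z\subseteq\PP^M$ and a finite subscheme $\Sigma\subseteq\PP^M$, there is a hypersurface with prescribed restriction to $\Sigma$ that meets $Z\setminus\Sigma$ transversally.

Take $y=(I_m\mid0)\in U(k)$ and $x=\pi(y)$, and cut $Q$ successively by $c$ such hypersurfaces, with $Z$ the remaining part of $Q^\circ$. At each stage, require the hypersurface to pass through $x$ transversally to $Z$, and to miss one closed point on each irreducible component of the remaining part of $Q\setminus Q^\circ$. After $c$ steps we obtain a smooth projective $X\subseteq Q^\circ$ of dimension $n$ containing $x$. Its preimage in $\PP^N$ is a complete intersection, and the proof of Theorem \ref{main} applies unchanged.
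\end{remark}

\end{document}
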